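\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Minl}[1]{{\cal M}_-(#1)}
\newcommand{\Minu}[1]{{\cal M}_+(#1)}
\newcommand{\RelMinl}[1]{{\cal M}^*_-(#1)}
\newcommand{\RelMinu}[1]{{\cal M}^*_+(#1)}
\newcommand{\Per}[1]{{\rm Per}(#1)}
\newcommand{\Var}[1]{{\rm Var}(#1)}
\newcommand{\Slope}[1]{{\rm lip}(#1)}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\fr}{\hfill$\blacksquare$}

\newenvironment{proof}{\removelastskip\par\medskip\noindent{\em Proof.}
\rm}{\penalty-20\null\hfill$\square$\par\medbreak}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
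\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Relaxation of the Minkowski contents\\ via distribution functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Ambrosio, Di Marino and Gigli that, in any metric
measure space, relaxing either Minkowski content yields the perimeter. It rests on a coarea
inequality for the upper content, obtained by differentiating finitely many distribution functions.
\end{abstract}

\section{Introduction}

The boundary of a Borel set $A$ of finite measure in a metric measure space $(X,\sfd,\mm)$ can be
measured through the growth of the neighbourhoods $A^r$, that is, by the lower and upper Minkowski
contents
\begin{equation}\label{eq:contents}
\Minl{A}:=\liminf_{r\downarrow 0}\frac{\mm(A^r)-\mm(A)}{r},\qquad
\Minu{A}:=\limsup_{r\downarrow 0}\frac{\mm(A^r)-\mm(A)}{r},
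\end{equation}
or through Lipschitz approximations of $\chi_A$, which leads to the perimeter $\Per{A}$ of
\cite{Mi}, \cite{AmDi}. Ambrosio, Di Marino and Gigli showed that both contents have the perimeter
as their lower semicontinuous envelope for convergence in measure (Lemma~2.1 and Theorem~3.6 in
\cite{ADG}). The purpose of this note is to give a simpler proof of their result, for both contents
and in the same generality; see Theorem~\ref{thm:main}.

The main task is to turn a Lipschitz function $f$ close to $\chi_A$ into a set close to $A$ whose
upper content is not much larger than the integral of the slope $\Slope{f}$. In \cite{ADG} this takes
three steps. First, $f$ is cut off so as to have bounded support (Remark~3.4 there). Second, a
superlevel set with small \emph{lower} content is selected by means of a coarea inequality, proved
with the operators $T_rf(x)=\sup_{B_r(x)}f$, Fubini's theorem and Fatou's lemma (Lemma~3.2 there).
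Third, since Fatou's lemma gives no bound on a $\limsup$, this set is replaced by one of its
neighbourhoods, chosen with Lebesgue's theorem on monotone functions (Lemma~2.1 there). For probability
measures the second step goes back to Bobkov and Houdr\'e \cite{BH}. The only later proof we know,
given by Manini \cite{Ma} for the lower content on Finsler manifolds, also goes through the first
two steps.

We replace the three steps by a single one: Lemma~\ref{lem:coarea} shows that the superlevel sets
themselves have small \emph{upper} content. If $f$ is $c$-Lipschitz, then
$\{f\geq t\}^r\subset\{f\geq t-cr\}$, so the upper content is controlled by $c$ times the derivative
of the distribution function of $f$. After rounding the slope up to finitely many values, the same
inclusion holds on each piece of a finite partition of $X$, with the constant $c$ of that piece, and
it only remains to add up. Thus the operators $T_r$, the Fubini--Fatou argument, the cutoff and the
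separate comparison of the two envelopes all disappear. What is left is Lebesgue's theorem and
dominated convergence, both already needed in \cite{ADG}. As a consequence of the lemma, in
Proposition~\ref{prop:levels} we also remove the unit slope assumption from a result of \cite{ADG}
on level sets.

Some ingredients are borrowed. The argument with a single constant $c=1$ is in the proof of
Proposition~4.2 of \cite{ADG}, and slopes at a fixed scale are used in Proposition~5.1 there.
Splitting the domain according to the slope is a familiar way of localizing Eilenberg's inequality
for Hausdorff measures, compare Section~5 of \cite{EIR}. For the easy half of the theorem we use the
same test functions as \cite{ADG}. The contribution of this note is the observation that a finite
splitting gives the coarea inequality for ${\cal M}_+$, and hence the whole theorem at once.

\section{Setting and notation}

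Let $(X,\sfd)$ be a metric space and let $\mm$ be a nonnegative Borel measure on $X$. As in
\cite{ADG} one may take $\mm$ finite on bounded sets, although Section~\ref{sec:main} makes no use
of this. We write $B_r(x)$ for open balls, $\sfd_A$ for the distance from $A$ (with
$\sfd_\emptyset\equiv\infty$) and $A^r:=\{\sfd_A<r\}$. A Lipschitz function $f:X\to\R$ has Lipschitz
constant ${\rm Lip}(f)$ and slope
$$
\Slope{f}(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\sfd(x,y)},
$$
understood to be $0$ at isolated points. Convergence $A_h\to A$ in $\mm$-measure means
$\mm(A_h\Delta A)\to 0$.

\begin{definition}[Relaxed contents and perimeter]
For a Borel set $A$ with $\mm(A)<\infty$ we put
\begin{align*}
{\cal M}^*_\pm(A)&:=\inf\Big\{\liminf_{h\to\infty}{\cal M}_\pm(A_h):\
A_h\text{ Borel},\ A_h\to A\text{ in $\mm$-measure}\Big\},\\
\Per{A}&:=\inf\Big\{\liminf_{h\to\infty}\int_X\Slope{f_h}\,d\mm:\
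f_h\text{ Lipschitz},\ f_h\to\chi_A\text{ in }L^1(X,\mm)\Big\}.
\end{align*}
\end{definition}

Since $r\mapsto\mm(A^r)$ is left continuous, the limits in \eqref{eq:contents} can be computed
along rational $r$. For fixed $r$, both $\mm(\{f\geq t\}^r)$ and $\mm(\{f\geq t\})$ are monotone in
$t$. Hence $t\mapsto{\cal M}_\pm(\{f\geq t\})$ are Borel functions wherever they are defined.

We shall use Lebesgue's theorem on monotone functions (Chapter~5 of \cite{Ro}) in the following
form: a nonincreasing function $V:[a,\infty)\to[0,\infty)$ is differentiable $\Leb{1}$-a.e., and
\begin{equation}\label{eq:lebesgue}
\int_a^\infty -V'(t)\,dt\leq V(a).
\end{equation}

\section{Relaxed contents and perimeter coincide}\label{sec:main}

\begin{lemma}\label{lem:coarea}
Let $f:X\to\R$ be Lipschitz and let $a\in\R$ satisfy $\mm(\{f\geq a\})<\infty$. Then
\begin{equation}\label{eq:coarea}
\int_a^\infty\Minu{\{f\geq t\}}\,dt\leq\int_{\{f\geq a\}}\Slope{f}\,d\mm.
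\end{equation}
\end{lemma}
\begin{proof}
Fix $\delta>0$ and let $g_\delta(x)$ be the least $c\in\{0,\delta,2\delta,\ldots\}$ such that
\begin{equation}\label{eq:round}
|f(y)-f(x)|\leq c\,\sfd(x,y)\qquad\forall y\in B_\delta(x).
\end{equation}
For each $c$ the points $x$ violating \eqref{eq:round} form an open set, so $g_\delta$ is Borel. It
is bounded by ${\rm Lip}(f)+\delta$, so it takes finitely many values, and $g_\delta\to\Slope{f}$
pointwise as $\delta\downarrow 0$. For each value $c$ of $g_\delta$ consider the nonincreasing
function
$$
V_c(t):=\mm\big(\{g_\delta=c\}\cap\{f\geq t\}\big),
$$
which is finite for $t\geq a$.

Let $t>a$ and $0<r<\delta$. A point $x\in\{f\geq t\}^r$ with $g_\delta(x)=c$ is at distance less
than $r$ from some $y$ with $f(y)\geq t$, so $f(x)\geq t-cr$ by \eqref{eq:round}. Therefore
$$
\frac{\mm(\{f\geq t\}^r)-\mm(\{f\geq t\})}{r}\leq\sum_c\frac{V_c(t-cr)-V_c(t)}{r}.
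$$
The sum being finite, for $\Leb{1}$-a.e.\ $t>a$ the right hand side converges to
$-\sum_c c\,V_c'(t)$ as $r\downarrow 0$. Integrating and using \eqref{eq:lebesgue} we get
$$
\int_a^\infty\Minu{\{f\geq t\}}\,dt\leq\sum_c c\,V_c(a)=\int_{\{f\geq a\}}g_\delta\,d\mm,
$$
and \eqref{eq:coarea} follows by dominated convergence as $\delta\downarrow 0$.
\end{proof}

\begin{theorem}\label{thm:main}
Every Borel set $A\subset X$ of finite measure satisfies $\RelMinl{A}=\RelMinu{A}=\Per{A}$.
\end{theorem}
\begin{proof}
Since $\RelMinl{A}\leq\RelMinu{A}$, two inequalities suffice. Fix $\eps\in(0,1/2)$.

\smallskip\noindent{\bf Claim: $\RelMinu{A}\leq\Per{A}$}. Let $f_h$ be Lipschitz functions
converging to $\chi_A$ in $L^1(X,\mm)$. As $f_h$ is integrable, $\mm(\{f_h\geq\eps\})<\infty$. By
Lemma~\ref{lem:coarea} with $a=\eps$, there is $t_h\in(\eps,1-\eps)$ such that
$A_h:=\{f_h\geq t_h\}$ satisfies
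$$
(1-2\eps)\,\Minu{A_h}\leq\int_X\Slope{f_h}\,d\mm.
$$
Moreover $A_h\to A$ in $\mm$-measure, because $|f_h-\chi_A|\geq\eps$ on $A_h\Delta A$. Hence
$(1-2\eps)\RelMinu{A}\leq\Per{A}$, and we let $\eps\downarrow 0$.

\smallskip\noindent{\bf Claim: $\Per{A}\leq\RelMinl{A}$}. Suppose $\RelMinl{A}<\lambda<\infty$. Then
there are sets $A_h\to A$ in $\mm$-measure and radii $r_h\in(0,1/h)$ such that
$S_h:=A_h^{r_h}\setminus A_h$ has measure less than $\lambda r_h$. Put
$f_h:=\psi(\sfd_{A_h}/r_h)$, where $\psi$ equals $1$ on $[0,\eps]$, equals $0$ on $[1-\eps,\infty]$
and is affine on $[\eps,1-\eps]$. The Lipschitz function $f_h$ is identically $1$ near each point of
$A_h$ and identically $0$ near each point outside $A_h^{r_h}$, so that
$$
|f_h-\chi_{A_h}|\leq\chi_{S_h},\qquad\Slope{f_h}\leq\frac{\chi_{S_h}}{(1-2\eps)r_h}.
$$
The first bound gives $f_h\to\chi_A$ in $L^1(X,\mm)$, and then the second gives
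$(1-2\eps)\Per{A}\leq\lambda$. We let $\eps\downarrow 0$ and $\lambda\downarrow\RelMinl{A}$.
\end{proof}

\section{Contents of generic level sets}

The proof of the theorem is now complete, and we record a further use of Lemma~\ref{lem:coarea}. Here
$\mm$ is finite on bounded sets. For $f\in L^1(X,\mm)$, define $\Var{f}$ as $\Per{A}$ was defined,
with $f$ in place of $\chi_A$. For $f\geq 0$ one has the Fleming--Rishel formula (see \cite{Mi} and
Section~4 of \cite{ADG})
\begin{equation}\label{eq:FR}
\Var{f}=\int_0^\infty\Per{\{f\geq t\}}\,dt.
\end{equation}
Following \cite{ADG}, we consider spaces, such as $\R^n$, in which
\begin{equation}\label{eq:reg}
\Var{f}=\int_X\Slope{f}\,d\mm\qquad\text{for every Lipschitz }f\in L^1(X,\mm).
\end{equation}
In such spaces Proposition~4.2 of \cite{ADG} identifies the lower content of almost every superlevel
set with its perimeter. It does the same for the upper content only when $f:X\to[0,M]$ is
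$1$-Lipschitz and $\Slope{f}=1$ $\mm$-a.e.\ in $\{0<f<M\}$. This restriction is unnecessary.

\begin{proposition}\label{prop:levels}
Assume \eqref{eq:reg} and let $f:X\to[0,\infty)$ be Lipschitz and integrable. Then
$$
\Minl{\{f\geq t\}}=\Minu{\{f\geq t\}}=\Per{\{f\geq t\}}\qquad\text{for $\Leb{1}$-a.e.\ }t>0.
$$
\end{proposition}
\begin{proof}
It is enough to treat the functions $(f-b)^+$ with $b>0$, whose slope vanishes outside the set
$\{f\geq b\}$ of finite measure. So we may assume that $\Slope{f}$ is integrable. By
Theorem~\ref{thm:main} we have ${\rm Per}\leq{\cal M}_-\leq{\cal M}_+$. On the other hand,
\eqref{eq:coarea} with $a\downarrow 0$, \eqref{eq:reg} and \eqref{eq:FR} give
$$
\int_0^\infty\Minu{\{f\geq t\}}\,dt\leq\int_X\Slope{f}\,d\mm=\int_0^\infty\Per{\{f\geq t\}}\,dt<\infty,
$$
which forces equality at almost every level.
\end{proof}

\begin{remark}{\rm
Without \eqref{eq:reg} the two contents may differ at almost every level, so that
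\eqref{eq:coarea} says strictly more than its counterpart for ${\cal M}_-$. Let $X=\{0,1\}^\N$ with
the uniform product measure, and let $\sfd(x,y)=2^{-n}$ when $x$ and $y$ share exactly $n$ initial
digits. The function $f(x)=\sum_{i\geq 1}2^{-i}x_i$ is $1$-Lipschitz. If $t\in(0,1)$ is not dyadic and
$2^{-n}<r\leq 2^{1-n}$, then $\{f\geq t\}^r\setminus\{f\geq t\}$ has measure $2^{-n}\theta_n$, where
$\theta_n$ is the fractional part of $2^nt$. For $\Leb{1}$-a.e.\ $t\in(0,1)$ the sequence $(\theta_n)$
is dense in $[0,1]$, and then $\Minl{\{f\geq t\}}=0$ while $\Minu{\{f\geq t\}}=1$.}\fr
\end{remark}

\end{document}
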